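\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{float}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
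\newcommand{\bzero}{\mathbf{0}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[The outcome of the minimal model program]{Undecidability of the outcome of the minimal model program in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each fixed \(n\ge3\), we prove that no algorithm decides whether the
minimal model program of a given rational surface can end with the
Hirzebruch surface \(\FF_n\). This holds for smooth surfaces over any
number field and for surfaces with Du Val singularities over the field of
algebraic numbers. In fact, every recursively enumerable set is realized
by this property in a one-parameter family. We also give an algorithm for
the corresponding problem for \(\PP^2\), \(\FF_0\) and \(\FF_1\), on
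smooth blow-ups of these surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The minimal model program involves a choice at every step, and different
choices may lead to different results. This is already so for surfaces: a
rational surface may have infinitely many \(K\)-negative extremal rays
\cite{Nag60}, and it may be contracted to the plane as well as to several
Hirzebruch surfaces \(\FF_n\). Following proposals in \cite{Yas23,Laz24},
Yasuda \cite{Yas26} constructed an algorithm that computes one run of a
version of the program for log terminal threefolds over fields such as
\(\QQ\) and \(\Qbar\). His algorithm makes its own choices and never
determines the Mori cone. For the classification of varieties, one also
wants to know which results the other choices would give.

We show that this cannot be computed, even in dimension two. By a
\emph{run} we mean a sequence of steps of the classical program, each given
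by a \(K\)-negative extremal ray over the base field. It \emph{ends with}
\(Y\) if \(Y\) is the resulting minimal model or the total space of the
resulting Mori fiber space.

\begin{thm}
\label{thm:main}
Let \(k\) be a field of characteristic zero, let \(n\ge3\), and let
\(W\subset\NN\) be a recursively enumerable set. There is a flat projective
family \(\cX\to\Aff^1_k\) of rational surfaces with only Du Val
singularities of type \(A\) such that the following are equivalent for
every \(t\in\NN\).
\begin{enumerate}
\item \(t\in W\).
\item There is a birational morphism \(X_t\to\FF_n\).
\item Some run of the minimal model program for \(X_t\) ends with \(\FF_n\).
\end{enumerate}
If \(k\) has a discrete valuation, for instance if \(k\) is a number field,
then the family can be taken to be smooth.
\end{thm}

For example, there is a smooth family of rational surfaces over \(\QQ\)
whose member \(X_t\), \(t\in\NN\), is a blow-up of \(\FF_3\) exactly when
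\(t\) is prime. Taking for \(W\) a set that is not recursive, we obtain the
following.

\begin{cor}
\label{cor:main}
Fix \(n\ge3\). No algorithm decides whether some run for a given surface
\(X\) ends with \(\FF_n\), where \(X\) ranges over either
\begin{enumerate}
\item the smooth rational surfaces over a fixed number field, or
\item the rational surfaces with Du Val singularities over \(\Qbar\).
\end{enumerate}
The same holds for smooth threefolds over a fixed number field and for
canonical threefolds over \(\Qbar\), with \(\FF_n\) replaced by its product
with a fixed elliptic curve.
\end{cor}

The target in these statements is a single toric surface, and the surfaces
\(X_t\) lie in a bounded family. So the undecidability does not come from
the difficulty of recognizing an output or of computing a Picard number.
It does depend on the target.

\begin{thm}
\label{thm:decidable}
Let \(k\) be a computable field of characteristic zero with a splitting
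algorithm, and let \(Y\) be \(\PP^2\), \(\FF_0\) or \(\FF_1\). Suppose that
\(X\) is given by a sequence of blow-ups of closed points, starting from one
of these three surfaces. Then Algorithm \ref{algo:decide} decides whether
there is a birational morphism \(X\to Y\).
\end{thm}

The smooth surfaces of Theorem \ref{thm:main} are iterated blow-ups of
\(\FF_0\). For such surfaces over a number field, it is thus decidable
whether they are blow-ups of the plane, and undecidable whether they are
blow-ups of \(\FF_3\). We leave two cases open: the target \(\FF_2\), and
smooth surfaces over \(\Qbar\) with \(n\ge3\). See Remark \ref{rem:limits}.

The proof of Theorem \ref{thm:main} reduces from Hilbert's tenth problem.
Given a polynomial \(P(t,x_1,\dots,x_N)\), we blow up \(N+2\) curvilinear
subschemes of \(\PP^1\times\PP^1\). The position of one of them records a
vector \(\bx\in\ZZ^N\). The elementary transformation along it gives
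\(\FF_n\) if \(P(t,\bx)=0\), and \(\FF_{n-2}\) otherwise (Section
\ref{sec:encoding}). Elementary transformations along the others lead back
to \(\PP^1\times\PP^1\), and four of them in succession add \(1\) to a
chosen coordinate of \(\bx\) (Section \ref{sec:counters}). So every
\(\bx\) is tested by some contraction of one and the same surface. It
remains to exclude all other contractions, which we do by a Noether--Fano
inequality (Sections \ref{sec:centers} and \ref{sec:outputs}). Theorem
\ref{thm:decidable} is proved in Section \ref{sec:algorithm}.

\subsection*{Comparison with earlier work}

Hilbert's tenth problem has been used before to prove undecidability in
algebraic geometry. Kim and Roush \cite{KR92} treated rational points over
\(\CC(t_1,t_2)\). Poonen \cite{Poo11} treated the existence of an
automorphism that maps a given point into a given subvariety. Kanel-Belov
and Chilikov \cite{KBC19} treated embeddings of affine varieties; see also
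\cite{Kol20}. Closest to ours is Poonen's reduction, in which a discrete
group moves a point until it meets the zero set of a polynomial. We follow
this pattern, with the difference that the point, the motion and the zero
set must all be intrinsic to one surface.

The Noether--Fano method, and the use of closed points of large degree to
restrict birational maps, are classical; see \cite{Man66,Isk96}. That
shears with multiple poles become isomorphisms after curvilinear blow-ups
is familiar from the work of Takenawa \cite{Tak01} and of Bedford and Kim
\cite{BK10}. The sections used in Section \ref{sec:encoding} are Pad\'e
approximants.

\subsection*{Convention}

The field \(k\) has characteristic zero. Varieties are projective, and
varieties and morphisms are defined over \(k\) unless we say otherwise.
Intersection numbers and multiplicities are computed over \(\kbar\). We
fix \(n\ge3\). We put \(Q:=\PP^1\times\PP^1\), with affine coordinates
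\(u,v\) and projections \(\pr_1,\pr_2\). The set \(\NN\) contains \(0\).

\section{Curvilinear centers and models of rulings\label{sec:centers}}

We treat two cases in parallel: the Du Val case (D) and the smooth case (S).

\subsection{Admissible configurations}

A \emph{center} is a connected zero-dimensional closed subscheme of \(Q\)
that lies on a smooth curve. Over \(\kbar\) it is a disjoint union of
conjugate copies of \(\Spec\kbar[z]/(z^\ell)\). We call \(\ell\) its
\emph{depth} and the number of copies its \emph{degree}.

Let \(\Sigma\) be a disjoint union of centers. For each center, blow up its
support \(\ell\) times, following the strict transforms of the curve. We get
a smooth surface \(\widetilde X_\Sigma\). Over each geometric point of the
center lies a chain \(C_1,\dots,C_\ell\) of rational curves with
self-intersections \(-2,\dots,-2,-1\). Contracting \(C_1,\dots,C_{\ell-1}\)
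in every chain gives the blow-up of \(Q\) along the ideal of \(\Sigma\),
whose singularities are of type \(A\). We define
\[
X_\Sigma:=\begin{cases}
\text{the blow-up of \(Q\) along the ideal of \(\Sigma\)} & \text{in case (D)},\\
\widetilde X_\Sigma & \text{in case (S)}.
\end{cases}
\]

\begin{defn}
A center of \(\Sigma\) is \emph{transversal} for \(\pr_i\) if \(\pr_i\)
embeds it into \(\PP^1\) and its image is disjoint from the images of the
other centers. It is \emph{blocked} for \(\pr_i\) if
\begin{itemize}
\item[(D)] it has depth at least two and is tangent to the fibers of
\(\pr_i\) that it meets;
\item[(S)] each of its geometric points lies on the same fiber of \(\pr_i\)
as another of its geometric points.
\end{itemize}
We call \(\Sigma\) \emph{admissible} if every center is transversal or
blocked for each projection, and every center has depth at least \(9\) in
case (D), and degree at least \(9\) in case (S).
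\end{defn}

In the rest of this section \(\Sigma\) is admissible, \(X=X_\Sigma\) and
\(\widetilde X=\widetilde X_\Sigma\).

\subsection{Models}

A \emph{ruling} of \(X\) is a morphism \(X\to\PP^1\) whose general geometric
fiber is \(\PP^1\). We consider rulings up to automorphisms of the base, and
identify them with their fiber classes on \(\widetilde X\). A \emph{model}
of a ruling is a birational morphism \(X\to Y\) over \(\PP^1\) with
\(Y\to\PP^1\) smooth. We define \(e(Y)\) by \(Y_{\kbar}\cong\FF_{e(Y)}\).

Consider the ruling induced by \(\pr_i\). The fiber of \(\widetilde X\)
through a geometric point of a transversal center is a reduced chain
\(C_0,C_1,\dots,C_\ell\) with self-intersections \(-1,-2,\dots,-2,-1\). Here
\(C_0\) is the strict transform of the fiber of \(Q\). Choose a \emph{level}
\(s\) for each transversal center, with \(s\in\{0,\ell\}\) in case (D) and
\(0\le s\le\ell\) in case (S). Contract each chain from both ends so that
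only \(C_s\) remains, and contract all exceptional curves over the blocked
centers. The resulting morphism factors through \(X\) and is a model. It is
obtained from \(Q\) by \(s\) successive elementary transformations at each
geometric point of each transversal center.

\begin{lem}
\label{lem:models}
\begin{enumerate}
\item Every model of \(\pr_i\) arises from a choice of levels.
\item Let \(\Gamma\subset Q\) be a section of \(\pr_i\). The
self-intersection of its strict transform on a model is
\[
\Gamma^2+\sum\deg(Z)\bigl(s_Z-2\min\{s_Z,\rho_Z\}\bigr).
\]
Here \(Z\) runs over the transversal centers, \(s_Z\) is the level of \(Z\),
and \(\rho_Z\) is the length of \(\Gamma\cap Z\) at a geometric point of \(Z\).
\end{enumerate}
\end{lem}

\begin{proof}
A model retains exactly one component of each geometric fiber of
\(\widetilde X\), and is determined by these components. They have
multiplicity one, are not contracted in \(X\), and form a Galois-invariant
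set. For a transversal center, this amounts to the choice of a level.

No curve over a blocked center is retained. In case (D) the only candidate
is \(C_\ell\). The second point blown up lies on both \(C_1\) and the
strict transform of the fiber, so \(C_2,\dots,C_\ell\) have multiplicity at
least two. In case (S), every curve over the center has a distinct
conjugate in the same fiber. This proves (1).

At a geometric point of \(Z\), the first \(\min\{s_Z,\rho_Z\}\) elementary
transformations are centered on the section, and the remaining ones are
centered off it. The former lower its self-intersection by one and the
latter raise it by one. This proves (2).
\end{proof}

We will use (2) together with two standard facts. The graph in \(Q\) of a
rational function of degree \(b\) has self-intersection \(2b\). If a model
\(Y\) has a section of self-intersection \(-e<0\), then \(e(Y)=e\); if the
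section is defined over \(k\), then \(Y\cong\FF_e\) over \(k\).

\subsection{A Noether--Fano inequality}

\begin{prop}
\label{prop:NF}
Let \(f\) be the ruling induced by \(\pr_i\), and let \(g\) be a ruling of
\(X\) with \(a:=g\cdot f>0\). Then \(f\) has a model \(Y\) with \(e(Y)=0\)
such that the other ruling \(f'\) of \(Y_{\kbar}\) satisfies
\(g\cdot f'<a\).
\end{prop}

\begin{proof}
\textbf{Step 1:} We choose the model. For a transversal center put
\(a_j:=g\cdot C_j\ge0\), so that \(a_0+\dots+a_\ell=a\). These numbers are
the same for all geometric points of the center, because \(g\) is defined
over \(k\). Let \(s\) be the least index with \(a_0+\dots+a_s>a/2\). Then
\(a_s>0\), so \(C_s\) is not contracted in \(X\) and \(s\) is a level. Let
\(Y\) be the model with these levels. Let \(g_Y\) be the push-forward of
\(g\), and let \(m_1,\dots,m_r\) be the multiplicities of a general member
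of the pencil at the points blown up in \(\widetilde X_{\kbar}\to Y_{\kbar}\),
including infinitely near ones.

We have \(m_j\le a/2\) for all \(j\). Indeed, the multiplicities belonging
to a transversal center are the sums \(a_0+\dots+a_j\) with \(j<s\) and
\(a_j+\dots+a_\ell\) with \(j>s\). For a blocked center, the largest
multiplicity is attained at two points of the same fiber: the first two
points of the chain in case (D), and two conjugate points in case (S).

Moreover, each value in the list \(m_1,\dots,m_r\) occurs at least nine
times. In case (D), \(g\) has degree zero on \(C_1,\dots,C_{\ell-1}\), so
the \(\ell\) multiplicities belonging to one chain are equal. In case (S),
each point has at least nine conjugates.

\textbf{Step 2:} We show that \(e(Y)\le1\). Write
\(g_Y\equiv-\frac a2K_Y+bf\) with \(b\in\QQ\). From \(g^2=0\) and
\(K_{\widetilde X}\cdot g=-2\) we get
\[
\sum m_j^2=g_Y^2=2a^2+2ab,\qquad
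\sum m_j=-K_Y\cdot g_Y-2=4a+2b-2.
\]
Since \(m_j\le a/2\), it follows that \(2a^2+2ab\le2a^2+ab-a\), that is,
\(b\le-1\). Intersecting the nef class \(g_Y\) with a section of
self-intersection \(-e(Y)\) gives \(\frac a2(2-e(Y))+b\ge0\). Hence
\(e(Y)\le1\).

\textbf{Step 3:} Suppose that \(e(Y)=1\), and contract the negative section.
The pencil becomes a pencil of plane curves of degree \(d=\frac32a+b>0\).
Its multiplicity at the new point is \(m_0=\frac12a+b<d/3\), and
\[
\sum_{j\ge0}m_j^2=d^2,\qquad\sum_{j\ge0}m_j=3d-2.
\]
For \(j\ge1\), Step 1 gives \(9m_j^2\le d^2\). So all multiplicities are at
most \(d/3\), and \(d^2\le\frac d3(3d-2)\), a contradiction.

Therefore \(e(Y)=0\), and \(g\cdot f'=a+b<a\).
\end{proof}

\section{Encoding a polynomial in a center\label{sec:encoding}}

Fix a polynomial \(P\in\ZZ[t,\bx]\), where \(\bx=(x_1,\dots,x_N)\).

\subsection{A reciprocal power series}

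\begin{lem}
\label{lem:series}
There are an integer \(K_0\ge2\) and a polynomial
\(a_0(z)\in\ZZ[t,\bx][z]\) with the following properties.
\begin{enumerate}
\item \(a_0(0)=1\) and \(\deg_za_0<K_0\).
\item The coefficients of \(a_0\) have total degree at most one in
\((t,\bx)\).
\item The coefficient of \(z^{K_0}\) in \(1/a_0(z)\) is a positive integer
multiple of \(P\).
\end{enumerate}
\end{lem}

\begin{proof}
Write \(P=\sum_{l=1}^L\prod_{i=1}^b\lambda_{li}\), where \(b\ge2\) and each
\(\lambda_{li}\in\ZZ[t,\bx]\) has degree at most one. Choose positive real
numbers \(w_{li}\) with \(\sum_iw_{li}=1\) for every \(l\), such that \(1\)
and the \(w_{li}\) with \(i<b\) are linearly independent over \(\QQ\). Then
the equation
\[
\sum_{l,i}\nu_{li}w_{li}=1\qquad(\nu_{li}\in\NN)
\]
has only the \(L\) obvious solutions, in which \(\nu_{li}=1\) for one value
of \(l\) and all \(i\), and the other \(\nu_{li}\) vanish. Only finitely many
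\((\nu_{li})\) make the left side at most \(2\). So this property survives a
small perturbation of the \(w_{li}\) that preserves the sums
\(\sum_iw_{li}\), and we may take the \(w_{li}\) rational. Let \(K_0\) be a
common denominator and put
\[
a_0(z):=1-\sum_{l,i}\lambda_{li}z^{K_0w_{li}}.
\]
Expanding \(1/a_0\) as a geometric series shows that the coefficient of
\(z^{K_0}\) is \(b!\,P\).
\end{proof}

Choose a prime \(\delta>n\) not dividing \(2K_0\), and an integer
\(\kappa\ge2\delta\) with \(2K_0\kappa\equiv n-2\pmod\delta\). Put
\[
a(z):=a_0(z^\kappa),\qquad K:=\kappa K_0,\qquad j:=K-n+1,\qquad
\mu:=2j+n-2\delta.
\]
Then
\begin{equation}
\label{eq:numerics}
\delta\mid\mu,\qquad\mu>j>3\delta,\qquad\deg a\le K-\kappa\le\mu-j.
\end{equation}
From now on we evaluate the coefficients at \((t,\bx)\in k\times\ZZ^N\).
Write \(1/a(z)=\sum q_iz^i\) and put \(A(z):=\sum_{i\le j}q_iz^i\) and
\(q:=q_K\). Since \(q_i=0\) for \(j<i<K\), we have
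\begin{equation}
\label{eq:Pade}
a(z)A(z)\equiv1-qz^K\pmod{z^{K+1}},\qquad q=0\iff P(t,\bx)=0.
\end{equation}

\subsection{The test center}

We define a constant \(c\in k\), polynomials \(N_1(u)\) and \(N_2(v)\), and
an element \(\phi_{t,\bx}\in k[u]/(N_1)\).

In case (D), put \(c:=0\) and
\[
N_1:=u^{2j+n},\qquad N_2:=v^{2j+n},\qquad\phi_{t,\bx}:=u^ja(u).
\]

In case (S), assume that \(k\) has a discrete valuation and let \(c\) be a
uniformizer. Then \(\Pi:=u^\mu-c\) is irreducible by Eisenstein's criterion.
Put \(w:=u^{\mu-\delta}\), which is invertible modulo \(\Pi\), and
\(m:=u^{\mu-j}a(1/u)\), which is a polynomial by \eqref{eq:numerics}. Put
\[
N_1:=\Pi^3,\qquad N_2:=(v^{\mu/\delta}-c)^3,\qquad
\phi_{t,\bx}:=\frac cw+\frac{\Pi^2m}{w^2}.
\]
Note that \(\phi_{t,\bx}\equiv u^\delta\pmod\Pi\).

In both cases the \emph{test center} is
\[
M_{t,\bx}:=\{N_1(u)=0,\ v=\phi_{t,\bx}(u)\}\subset\Aff^2\subset Q.
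\]
It has degree \(1\) and depth \(2j+n\) in case (D), and degree \(\mu\) and
depth \(3\) in case (S). It is embedded by \(\pr_1\), and \(N_2(v)\) vanishes
on it. It is blocked for \(\pr_2\): in case (D) because \(j\ge2\), and in
case (S) because its geometric points are \((\xi,\xi^\delta)\) with
\(\xi^\mu=c\), and \(\delta\mid\mu\). By Lemma \ref{lem:series}(2), there are
\(\psi_1,\dots,\psi_N\in k[u]/(N_1)\), independent of \(t\) and \(\bx\), with
\begin{equation}
\label{eq:affine}
\phi_{t,\bx}=\phi_{t,\bzero}+x_1\psi_1+\dots+x_N\psi_N.
\end{equation}

\begin{prop}
\label{prop:test}
Let \(Y\) be a model of \(\pr_1\) in which \(M_{t,\bx}\) has level \(s>0\)
and all other transversal centers have level \(0\). If \(s\) is less than the
depth of \(M_{t,\bx}\), then \(e(Y)>n\). If \(s\) equals the depth, then
\[
Y\cong\begin{cases}
\FF_n & (P(t,\bx)=0),\\
\FF_{n-2} & (P(t,\bx)\ne0).
\end{cases}
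\]
\end{prop}

\begin{proof}
In each case we exhibit a negative section by Lemma \ref{lem:models}(2).

In case (D) we have \(s=2j+n\). The rational function \(u^j/A(u)\) has
degree \(j\), and \eqref{eq:Pade} gives
\[
\phi_{t,\bx}-\frac{u^j}{A(u)}\equiv-qu^{s-1}\pmod{u^s}.
\]
So its graph meets \(M_{t,\bx}\) with length \(s\) if \(q=0\), and with length
\(s-1\) otherwise. Its self-intersection on \(Y\) is \(-n\) or \(2-n\),
respectively.

Consider case (S). For \(s=1\), the graph of \(u^\delta\) has
self-intersection \(2\delta-\mu<-n\) on \(Y\). For \(s=2\), the graph of
\(c/w\) has self-intersection \(2(\mu-\delta)-2\mu=-2\delta<-n\).

Let \(s=3\). Put \(\alpha:=u^jA(1/u)\) and \(\beta:=\alpha m-\Pi\). The
polynomial \(\alpha\) is monic of degree \(j<\mu\), so it is prime to \(\Pi\),
and hence to \(\beta\). In particular \(\beta\ne0\). By \eqref{eq:Pade},
\[
\alpha m=u^\mu-qu^{\mu-K}+(\text{lower terms}),\qquad\mu-K=j+1-2\delta>0.
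\]
Thus \(\deg\beta\le j+1-2\delta\), with equality exactly when \(q\ne0\). Put
\[
R:=c\alpha+\Pi u^\delta\beta,\qquad S:=w\alpha+\Pi\beta.
\]
Then \(S\) is prime to \(\Pi\), and
\[
wR-cS=\Pi^2\beta,\qquad u^\delta S-R=\Pi\alpha.
\]
It follows that \(R\) and \(S\) are coprime, and that
\[
\frac RS=\frac cw+\frac{\Pi^2\beta}{wS}
\equiv\frac cw+\frac{\Pi^2m}{w^2}\pmod{\Pi^3}.
\]
So the graph of \(R/S\) contains \(M_{t,\bx}\). We have
\(\deg S=\mu-\delta+j\) and \(\deg R=\mu+\delta+\deg\beta\). Hence \(R/S\) has
degree \(\mu-\delta+j\) if \(q=0\), and one more otherwise. Since
\[
2(\mu-\delta+j)-3\mu=-n,
\]
its graph has self-intersection \(-n\) or \(2-n\) on \(Y\), respectively.
\end{proof}

\section{Shears and counters\label{sec:counters}}

In this section we add \(N+1\) centers whose elementary transformations
move the test center through all the positions \(M_{t,\bx}\).

\subsection{Shears}

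Let \(F=p/h\), where \(p,h\in k[u]\) are coprime, \(h\) is a power of an
irreducible polynomial, and \(\deg p\le\deg h-2\). Consider the birational
map
\[
\tau_F\colon Q\dashrightarrow Q,\qquad(u,v)\mapsto(u,v+F(u)).
\]
It is an automorphism over \(\PP^1\setminus\{h=0\}\). Let \(Z(F)\) be the
center cut out by \(h^2\) on the graph of \(-F\). We define \(\tau'_F\) and
\(Z'(F)\) in the same way, with the roles of \(u\) and \(v\) exchanged.

\begin{lem}
\label{lem:shear}
\begin{enumerate}
\item The map \(\tau_F\) lifts to an isomorphism from the blow-up of \(Q\)
along \(Z(F)\) to the blow-up of \(Q\) along \(Z(-F)\). On the minimal
resolutions it reverses the chains \(C_0,\dots,C_\ell\).
\item Let \(G\) be another function of the same kind. Then \(\tau_F\)
restricts to the identity on \(Z'(G)\). If \(F\) and \(G\) have no common
pole, it also restricts to the identity on \(Z(G)\).
\end{enumerate}
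\end{lem}

\begin{proof}
Put \(y:=1/v\). In this coordinate \(\tau_F\) is given by
\(y\mapsto hy/(h+py)\). It is regular away from \(\{h=y=0\}\), and near this
set its base ideal is
\[
(hy,\,h+py)=(h^2,\,h+py),
\]
the ideal of \(Z(F)\). So the blow-up along \(Z(F)\) is the closure of the
graph of \(\tau_F\). The same applies to the inverse \(\tau_{-F}\), which
gives the isomorphism. Since \(\tau_F\) contracts the fibers over the roots
of \(h\), the isomorphism exchanges the two ends of each chain.

For (2), note that \(y^2=0\) on \(Z(G)\). Near \(Z(G)\) the function \(F\) is
regular and \(\tau_F\) sends \(y\) to \(y/(1+Fy)\equiv y\pmod{y^2}\).
Likewise \(u^{-2}=0\) on \(Z'(G)\). As \(F\) has at least a double zero at
\(u=\infty\), it vanishes on \(Z'(G)\).
\end{proof}

\subsection{States}

Put \(d:=2\deg N_1+2\) and
\[
h_i(z):=(z-i-1)^d-c\qquad(0\le i\le N).
\]
Each \(h_i\) is a power of a linear polynomial in case (D), and is
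irreducible in case (S). The polynomials \(h_1(u),\dots,h_N(u)\), \(N_1(u)\)
and \(N_1(u-1)\) are pairwise coprime, and \(h_0(v)\) is prime to \(N_2(v)\).
We choose \(F_i=p_i/h_i\), with \(p_i\) prime to \(h_i\) and
\(\deg p_i\le d-2\), such that
\begin{equation}
\label{eq:CRT}
\begin{gathered}
F_0(v)\equiv1\pmod{N_2(v)},\\
F_i(u)\equiv\psi_i\pmod{N_1(u)},\qquad
F_i(u)\equiv0\pmod{N_1(u-1)}\qquad(1\le i\le N).
\end{gathered}
\end{equation}
The Chinese remainder theorem gives numerators of degree less than \(d-2\).
If a numerator is not prime to \(h_i\), we add to it the modulus
\(N_2(v)\) or \(N_1(u)N_1(u-1)\).

\begin{defn}
Fix \(t\in k\). A \emph{state} is a pair \(\sigma=(\beps,\bx)\) with
\(\beps=(\epsilon_0,\dots,\epsilon_N)\in\{0,1\}^{N+1}\) and
\(\bx\in\ZZ^N\). Its configuration is
\[
\Sigma_\sigma:=Z'\bigl((-1)^{\epsilon_0}F_0\bigr)\sqcup
\bigsqcup_{i=1}^NZ\bigl((-1)^{\epsilon_i}F_i\bigr)\sqcup
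\bigl(M_{t,\bx}+(\epsilon_0,0)\bigr),
\]
where the last term is a translate in \(\Aff^2\). We denote these centers
by \(Z_0,Z_1,\dots,Z_N\) and \(M\), and write \(X_{t,\sigma}\) for
\(X_{\Sigma_\sigma}\).
\end{defn}

The configuration \(\Sigma_\sigma\) is admissible. Each \(Z_i\) has degree
\(1\) and depth \(2d\) in case (D), and degree \(d\) and depth \(2\) in case
(S). The centers \(Z_1,\dots,Z_N\) are supported on the line \(v=\infty\), and
\(Z_0\) is supported on the line \(u=\infty\); in case (D) they are tangent to
these lines. So for \(\pr_1\), the center \(Z_0\) is blocked and the others
are transversal. For \(\pr_2\), the center \(Z_0\) is transversal and the
others are blocked.

\begin{prop}
\label{prop:moves}
Define the \(i\)-th \emph{move} on states as follows. It replaces
\(\epsilon_i\) by \(1-\epsilon_i\). If \(i\ge1\) and \(\epsilon_0=0\), it also
adds \((-1)^{\epsilon_i}\) to \(x_i\), where \(\epsilon_i\) is the value before
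the move.
\begin{enumerate}
\item If the \(i\)-th move takes \(\sigma\) to \(\sigma'\), there is an
isomorphism \(X_{t,\sigma}\cong X_{t,\sigma'}\). It commutes with the
projection for which \(Z_i\) is transversal, reverses the levels of
\(Z_i\), and preserves the levels of the other transversal centers.
\item Any two states are connected by moves.
\end{enumerate}
\end{prop}

\begin{proof}
For \(i\ge1\) we use \(\tau_F\) with \(F=(-1)^{\epsilon_i}F_i\), and for \(i=0\)
we use \(\tau'_F\) with \(F=(-1)^{\epsilon_0}F_0\). By Lemma \ref{lem:shear},
this map replaces \(Z_i\) by the center with the opposite sign and fixes
\(Z_l\) for \(l\ne i\). Its effect on \(M\) is read off from \eqref{eq:CRT}. For
\(i=0\), it translates \(M\) by \(((-1)^{\epsilon_0},0)\). For \(i\ge1\) and
\(\epsilon_0=1\), it fixes \(M\). For \(i\ge1\) and \(\epsilon_0=0\), it adds
\((-1)^{\epsilon_i}\psi_i\) to \(\phi_{t,\bx}\), which by \eqref{eq:affine}
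changes \(x_i\) as stated. The map is a local isomorphism along all centers
other than \(Z_i\), so (1) follows from Lemma \ref{lem:shear}(1).

Each move is an involution, and every state can be moved to one with
\(\beps=\bzero\). Starting from such a state, the moves \(i,0,i,0\), in this
order, restore \(\beps\) and add \(1\) to \(x_i\). This proves (2).
\end{proof}

We put \(X_t:=X_{t,(\bzero,\bzero)}\). By the proposition, \(X_t\) is
isomorphic to \(X_{t,\sigma}\) for every state \(\sigma\).

\section{Rulings and the outputs of the minimal model program\label{sec:outputs}}

\subsection{All rulings of \(X_t\)}

\begin{lem}
\label{lem:list}
Let \(X_{t,\sigma}\to Y\) be a model of \(\pr_1\) or \(\pr_2\). Then one of
the following holds.
\begin{enumerate}
\item The model is a composite \(X_{t,\sigma}\cong X_{t,\sigma'}\to Q\) for
some state \(\sigma'\).
\item \(e(Y)>n\).
\item \(e(Y)=n-2\).
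\item \(e(Y)=n\), and \(P(t,\bx)=0\) for some \(\bx\in\ZZ^N\).
\end{enumerate}
In particular, \(e(Y)=0\) only in case (1).
\end{lem}

\begin{proof}
By Lemma \ref{lem:models}, the model is given by levels. Apply the \(i\)-th
move for every transversal \(Z_i\) whose level equals its depth. We may then
assume that each transversal \(Z_i\) has level \(0\) or, in case (S), level
\(1\).

Suppose that some \(Z_i\) has level \(1\). If the projection is \(\pr_1\),
consider the section \(v=\infty\). It passes through the \(d\) geometric
points of each of \(Z_1,\dots,Z_N\) and misses \(M\). By Lemma
\ref{lem:models}(2), its self-intersection on \(Y\) is at most
\(-d+3\mu=-3\mu-2<-n\). If the projection is \(\pr_2\), the section
\(u=\infty\) has self-intersection \(-d<-n\). So (2) holds.

Suppose that all transversal \(Z_i\) have level \(0\). If the projection is
\(\pr_2\), or if \(M\) has level \(0\), then (1) holds. Otherwise Proposition
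\ref{prop:test} applies, after translating \(u\) by \(\epsilon_0\), and gives
(2), (3) or (4). The last assertion holds because \(n\ge3\).
\end{proof}

We call a ruling of \(X_t\) \emph{standard} if it corresponds to \(\pr_1\) or
\(\pr_2\) under some isomorphism \(X_t\cong X_{t,\sigma}\).

\begin{prop}
\label{prop:standard}
Every ruling of \(X_t\) is standard.
\end{prop}

\begin{proof}
Let \(g\) be a ruling. Choose a standard ruling \(f\) for which the
nonnegative integer \(g\cdot f\) is least. If \(g\cdot f>0\), Proposition
\ref{prop:NF} gives a model \(Y\) of \(f\) with \(e(Y)=0\) whose other ruling
\(f'\) satisfies \(g\cdot f'<g\cdot f\). By Lemma \ref{lem:list}, \(f'\) is
standard, a contradiction. Hence \(g\cdot f=0\), so \(g\) and \(f\) have the
same fibers.
\end{proof}

\subsection{Proofs of the undecidability results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}, there
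is \(P\in\ZZ[t,\bx]\) such that a number \(t\in\NN\) lies in \(W\) if and only
if \(P(t,\bx)=0\) for some \(\bx\in\ZZ^N\). Apply the construction to \(P\),
in case (D) for the first assertion and in case (S) for the last.

Only the center \(M_{t,\bzero}\) depends on \(t\). It is the image of the
fixed scheme \(\{N_1(u)=v=0\}\) under \((u,v)\mapsto(u,v+\phi_{t,\bzero}(u))\),
where we represent \(\phi_{t,\bzero}\) by a polynomial in \(t\) and \(u\). So
the blow-ups can be performed over \(\Aff^1\). They give a projective family
with fibers \(X_t\) that is locally a product. It is therefore flat, and it is
smooth in case (S).

Suppose that \(P(t,\bx)=0\). Then \(X_t\cong X_{t,(\bzero,\bx)}\) by
Proposition \ref{prop:moves}, and this surface has \(\FF_n\) as a model by
Proposition \ref{prop:test}. Conversely, a birational morphism
\(X_t\to\FF_n\) is a model of a ruling of \(X_t\). That ruling is standard by
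Proposition \ref{prop:standard}, so we are in case (4) of Lemma
\ref{lem:list}. Thus conditions (1) and (2) of the theorem are equivalent.

Condition (3) implies (2), since there are no flips in dimension two.
Conversely, let \(\pi\colon X\to\FF_n\) be a birational morphism from a
surface with Du Val singularities that is not an isomorphism. Then
\(K_X-\pi^*K_{\FF_n}\) is a nonzero effective exceptional divisor. It has
negative self-intersection, so some \(\pi\)-exceptional prime divisor is
\(K_X\)-negative. This divisor spans an extremal ray. Its contraction is again
a surface with Du Val singularities, through which \(\pi\) factors. By
induction we reach \(\FF_n\), which is a Mori fiber space over \(\PP^1\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take a recursively enumerable set \(W\) that is not recursive, and fix
equations for \(\cX\) in a projective space over \(\Aff^1\). Equations for
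\(X_t\) are obtained by substitution, so an algorithm as in the statement
would decide \(W\).

Let \(E\) be an elliptic curve. For a rational surface \(X\) with Du Val
singularities, the Mori cone of \(X\times E\) is the product of those of
\(X\) and \(E\). Its \(K\)-negative extremal rays come from \(X\), and their
contractions are the products of the contractions of \(X\) with \(E\). So the
runs for \(X_t\times E\) end with the varieties \(Y\times E\), where some run
for \(X_t\) ends with \(Y\). Finally, \(Y\times E\cong\FF_n\times E\) if and
only if \(Y\cong\FF_n\), as one sees by comparing the fibers of the Albanese
morphisms over rational points.
\end{proof}

\begin{rem}
\label{rem:limits}
Proposition \ref{prop:standard} needs every model with \(e=0\) to come from a
state. For \(n=2\) this fails at the last level of the test center. For the
smooth surface \(\widetilde X_\Sigma\) over \(\kbar\) it also fails, since a
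center can then be contracted one geometric point at a time. In both
situations new rulings appear, and our argument does not control them.
\end{rem}

\section{An algorithm for \(\PP^2\), \(\FF_0\) and \(\FF_1\)\label{sec:algorithm}}

Let \(k\), \(X\) and \(Y\) be as in Theorem \ref{thm:decidable}, and let
\(X\to Y_0\) be the given sequence of blow-ups. Let \(r+1\) be the rank of
\(\Pic X_{\kbar}\). We may assume \(r\ge2\), since otherwise \(X\) is itself
\(\PP^2\), \(\FF_0\) or \(\FF_1\). The algorithm rests on the fact that a
contraction to \(Y\) persists under deformation, so that its nonexistence can
be certified by a closed set.

A \emph{del Pezzo class} of \(X\) is the pullback of \(-K_V\) under a
birational morphism from \(X\) to a smooth del Pezzo surface \(V\).

\begin{lem}
\label{lem:chain}
If \(X\to Y\) is a birational morphism, then the del Pezzo classes of
\(X\to Y_0\) and \(X\to Y\) are joined by a chain of del Pezzo classes in which
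consecutive terms \(A,A'\) satisfy \(A\cdot A'\le2r+9\).
\end{lem}

\begin{proof}
We use the Sarkisov algorithm over a perfect field \cite[\S2]{Isk96}. It
factors \(Y_0\dashrightarrow Y\) into links. Each link blows up at most one
closed point, which is a base point of the map that remains to be factored.
A link is either an elementary transformation of conic bundles, or involves
only del Pezzo surfaces. Since \(X\to Y\) is a morphism, induction shows that
\(X\) dominates every surface that occurs.

List these surfaces in order and delete those that are not del Pezzo. Two
consecutive surfaces are then related by a morphism, or are both fibered over
the base of one conic fibration of \(X\). In the first case
\(A\cdot A'\le9\). In the second case let \(f\) be the fiber class and write
\(A'=-K_X+\sum E_i\), where the \(E_i\) are the total transforms of the at most
\(r\) geometric exceptional curves. Each \(f-E_i\) is effective, \(A\) is nef
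and \(A\cdot f=2\). Hence \(A\cdot A'\le A^2+2r\le2r+9\).
\end{proof}

Let \(T\) be the variety over \(\kbar\) that parametrizes sequences of \(r\)
point blow-ups of \(\PP^2\), and let \(S_b\) be the surface given by
\(b\in T\). We identify \(\Pic S_b\) with the lattice \(\Lambda=\ZZ^{1,r}\),
with its usual basis \(e_0,\dots,e_r\). Put
\[
\cA:=\{3e_0-e_1-\dots-e_i\mid0\le i\le\min\{r,8\}\}\cup\{4e_0-2e_1-2e_2\}.
\]
Every del Pezzo class of \(X\) lies in \(\cA\) under a suitable isomorphism
\(X_{\kbar}\cong S_b\). Let \(\cG\) be the set of subgroups of
\(\mathrm O(\Lambda)\) that fix some member of \(\cA\), and put
\[
\Omega:=\{\omega\in\mathrm O(\Lambda)\mid
|A\cdot\omega A'|\le2r+9\text{ for some }A,A'\in\cA\}.
\]
Members of \(\cA\) have negative definite orthogonal complements. So \(\cG\)
and \(\Omega\) are finite and computable.

\begin{defn}
A \emph{node} is a pair \((b,G)\in T\times\cG\). Two nodes \((b,G)\) and
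\((b',G')\) are \emph{adjacent} if some isomorphism \(S_b\to S_{b'}\) induces
by pullback an element \(\omega\in\Omega\) with \(\omega G'\omega^{-1}=G\).

A node is \emph{good} if there is a birational morphism
\(\pi\colon S_b\to Y_{\kbar}\) such that \(G\) fixes
\(\pi^*\Pic Y_{\kbar}\) pointwise. It is \emph{final} if
\begin{itemize}
\item \(G\) fixes \(e_0\), when \(Y=\PP^2\);
\item \(G\) fixes \(e_0\) and \(e_1\), when \(Y=\FF_1\);
\item \(G\) fixes \(e_0-e_1\) and \(e_0-e_2\), and the second point of \(b\) is
not infinitely near to the first, when \(Y=\FF_0\).
\end{itemize}
\end{defn}

Final nodes are good, and a node adjacent to a good one is good. Adjacency
is a constructible relation that can be computed. Indeed, fix a class \(h\)
that is very ample on the family over \(T\). The graph of an isomorphism
inducing \(\omega\) has degree \((h+\omega h)^2\), and the induced map on
\(\Lambda\) is determined by finitely many intersection numbers on the graph.
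So adjacency is the image of a computable constructible subset of finitely
many relative Hilbert schemes; compare the computation of Iso schemes in
\cite{Yas23}.

\begin{lem}
\label{lem:good}
\begin{enumerate}
\item The good nodes form an open subset of \(T\times\cG\).
\item Let \(X_{\kbar}\cong S_b\), and suppose that the image \(G\) of the
Galois group in \(\mathrm O(\Lambda)\) lies in \(\cG\). Then \((b,G)\) is good
if and only if there is a birational morphism \(X\to Y\).
\end{enumerate}
\end{lem}

\begin{proof}
Let \(\pi\) be as in the definition of a good node, and consider the pullbacks
of the primitive generators of the nef cone of \(Y_{\kbar}\). They are
base-point-free and have no higher cohomology. So on nearby surfaces the same
classes are base-point-free with the same number of sections. They are a net
\(H\) with \(H^2=1\); or two pencils with \(f\cdot f'=1\); or a net and a
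pencil with \(H^2=H\cdot f=1\). These define a birational morphism to
\(\PP^2\), \(\FF_0\) or \(\FF_1\), respectively. This proves (1).

Since \(X(k)\ne\emptyset\), Galois-invariant classes come from line bundles on
\(X\). In the situation of (2), the same linear systems therefore define a
birational morphism \(X\to Y\) over \(k\). The converse is clear.
\end{proof}

\begin{algorithm}[ht]
\raggedright
\caption{Deciding the existence of a contraction to \(Y\)}
\label{algo:decide}

\textbf{Input:} A sequence \(X\to Y_0\) of blow-ups of closed points, and a
surface \(Y\), where \(Y_0,Y\in\{\PP^2,\FF_0,\FF_1\}\) and \(r\ge2\).

\textbf{Output:} Whether there is a birational morphism \(X\to Y\).

\textbf{Procedure:}
\begin{enumerate}
\item Compute an isomorphism \(X_{\kbar}\cong S_{b_0}\) that takes the del
Pezzo class of \(X\to Y_0\) into \(\cA\), and compute the image \(G_0\) of the
Galois group.
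\item Run the following two searches in parallel.
\begin{enumerate}
\item For \(i=0,1,2,\dots\), compute the constructible set of nodes reached
from \((b_0,G_0)\) by at most \(i\) adjacencies. If it contains a final node,
return ``yes.''
\item Enumerate the closed subsets of \(T\times\cG\). If one of them contains
\((b_0,G_0)\), is stable under adjacency and contains no final node, return
``no.''
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:decidable}]
The splitting algorithm allows us to compute \(G_0\) from the blown-up points,
and each test in Step 2 is decided by elimination over \(\kbar\). The two
searches cannot both succeed.

Suppose that there is a birational morphism \(X\to Y\). For each class in the
chain of Lemma \ref{lem:chain}, choose an isomorphism
\(X_{\kbar}\cong S_b\) that takes it into \(\cA\), and take the image of the
Galois group. We obtain a chain of adjacent nodes. The first can be taken to be
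\((b_0,G_0)\), and the last can be taken to be final. So search (a) succeeds.

Suppose that there is no such morphism. By Lemma \ref{lem:good}, the nodes
that are not good form a closed set containing \((b_0,G_0)\). This set is
stable under adjacency and contains no final node. So search (b) succeeds.
\end{proof}

\end{document}
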